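\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cF}{\mathcal F}
\newcommand{\Qu}{Q^{\mathrm u}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\G}[1]{\textup{(G$_{#1}$)}}

\title{Rognes' connectivity conjecture for the integers and root systems of type $A$}
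\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Common basis complex; Steinberg module; Unimodular systems}
\subjclass[2020]{11F75, 19D50, 05E45, 05B35}

\begin{document}

\begin{abstract}
We show that Rognes' connectivity conjecture for $\Z$ follows from a conjecture of Charlton--Radchenko--Rudenko on generators of the top homology of the common basis complex. Generation in ranks at most $K$ implies that the complex is $\min(2n-4,\,n+K-3)$-connected in every rank $n$. We prove generation in ranks at most five. Hence Rognes' conjecture holds for $\Z^n$ when $n\le 6$, and the complex is $(n+2)$-connected for all $n\ge 6$. The proof uses a partial resolution of the Steinberg module by unimodular configurations and needs no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rognes' connectivity conjecture and the main theorems}

The common basis complex $\CB(R^n)$ of a ring $R$ has a vertex for every proper non-zero free summand of $R^n$. A set of summands spans a simplex when all of them are spanned by subsets of a single basis. Rognes \cite{Rog92} introduced this complex to describe the layers of his rank filtration of algebraic $K$-theory. He conjectured that it is $(2n-4)$-connected, and hence a wedge of $(2n-3)$-spheres, whenever $R$ is Euclidean or local. Miller--Patzt--Wilson \cite{MPW} proved this for fields. Br\"uck--Miller--Piterman proved the analogue for free groups \cite{BMP25}, and later disproved the conjecture for fifteen Euclidean rings of quadratic integers \cite{BMP26}.

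The case $R=\Z$ is open. It is known for $n\le4$, and $\CB(\Z^n)$ is known to be $n$-connected for $n\ge4$; see \cite{MPP} and the introductions of \cite{BMP25,BMP26}. These bounds rest on the generators and the first two syzygies of the Steinberg module \cite{AR79,Byk03,CP17,BMPSW}, the last of which was found with the help of a computer. Deng's proof \cite{Den} of the Church--Farb--Putman conjecture gives further evidence, but it only concerns group homology with rational coefficients.

A second conjecture describes the top homology. By \cite{BPW}, the complex $\CB(\Z^n)$ is homotopy equivalent to the poset $\PD(\Z^n)$ of partial direct sum decompositions. By a \emph{root system} in $\Z^n$ we always mean a set
\[
\Phi=\{u_i-u_j : 0\le i,j\le n,\ i\ne j\},
\]
where $u_0=0$ and $u_1,\dots,u_n$ is a basis. Let $\PD(\Phi)$ be the subposet of partial decompositions whose members are spanned by roots. Charlton--Radchenko--Rudenko \cite[Conjecture 3]{CRR} proposed a generating set for the top homology, with one class for each ordered basis. That class is built from the apartments of the basis and of its partial sums, so it only involves summands spanned by one root system. We use their conjecture in the following form.

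\begin{conjecture}\label{conj:G}
For every $n$, the following holds.
\begin{itemize}
\item[\G{n}] The group $\widetilde H_{2n-3}(\PD(\Z^n))$ is generated by the images of the groups $\widetilde H_{2n-3}(\PD(\Phi))$, where $\Phi$ ranges over the root systems in $\Z^n$.
\end{itemize}
\end{conjecture}

This says nothing on its face about lower degrees, and so far it has been used as a hypothesis in addition to Rognes' conjecture; see \cite[Section 1]{BMP26}. Our first theorem shows that it implies Rognes' conjecture, one degree at a time and in all ranks at once.

\begin{theorem}\label{thm:reduction}
Let $K\ge1$ and suppose that \G{a} holds for all $a\le K$. Then $\CB(\Z^n)$ is $\min(2n-4,\,n+K-3)$-connected for every $n\ge2$. In particular, Conjecture~\ref{conj:G} implies Rognes' connectivity conjecture for $\Z$.
\end{theorem}

\begin{theorem}\label{thm:generation}
Statement \G{n} holds for $n\le5$.
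\end{theorem}

Together they give the following unconditional result.

\begin{theorem}\label{thm:main}
For $2\le n\le6$ we have $\CB(\Z^n)\simeq\bigvee S^{2n-3}$. For all $n\ge6$, the complex $\CB(\Z^n)$ is $(n+2)$-connected.
\end{theorem}

We do not settle the full conjecture for $\Z$, since we cannot prove \G{n} for $n\ge6$.

\subsection{Heights and carries}

We work with finite sets of lines in $\Z^n$ instead of summands. The sets that span $\Q^n$ form a resolution $\Sh$ of the Steinberg module, and its quotient $Q$ by the decomposable sets computes the homology of $\CB(\Z^n)$. Following Maazen \cite{Maa79} and Church--Putman \cite{CP17}, we order the lines by the absolute value of a linear form $h$. When a line $v$ is added, one has to lift configurations from $\Z^n/v$ to lines that precede $v$. Division with remainder lifts each line, but the lifts of a linear relation may add up to a non-zero multiple of $v$. These carries are the main difficulty in \cite{CP17,BMPSW}.

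Theorem~\ref{thm:reduction} rests on two observations. First, a root system always lifts without carries: if $0\le h(u_i)<h(v)$ for all $i$, then $|h(u_i-u_j)|<h(v)$. Second, in the complex $Q$ it is enough to lift generators of the top homology in lower ranks.

\subsection{Unimodular configurations}

A spanning set of lines is \emph{unimodular} if every rational basis that it contains is a basis over $\Z$. Let $U_d(\Z^n)$ be the free abelian group on the oriented unimodular sets of $n+d$ lines. The main step towards Theorem~\ref{thm:generation} is the following partial resolution.

\begin{theorem}\label{thm:resolution}
For all $n\ge1$, there is an exact sequence of $\operatorname{GL}_n(\Z)$-modules
\[
U_4(\Z^n)\to U_3(\Z^n)\to U_2(\Z^n)\to U_1(\Z^n)\to U_0(\Z^n)\to\St(\Z^n)\to0 .
\]
\end{theorem}

This is two steps longer than the partial resolution of \cite{BMPSW}, though its terms are larger. The proof treats carries as divergences of integer flows on graphs with at most four vertices. To deduce Theorem~\ref{thm:generation}, we cancel the unimodular sets whose matroids are not $3$-connected. This step adapts the decomposition theory of Cunningham--Edmonds \cite{CE80}, and it is similar to Willwacher's reduction of the graph complex to triconnected graphs \cite{Wil25}. The closest precedent for Theorem~\ref{thm:generation} is Goncharov's comparison of his modular complexes with the Voronoi complex in ranks at most four \cite{Gon98,Gon19}.

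\subsection{Analogies and questions}

The proof for free groups in \cite{BMP25} relies on a filtration of Auter space by degree, and its authors suggest looking for a counterpart in the Voronoi tessellation. Here the filtration by height plays that role. Theorem~\ref{thm:strips} shows that each of its stages satisfies the same homological bound as the whole complex.

By Theorem~\ref{thm:reduction}, each further degree of connectivity in all ranks follows from a statement about a single rank. The next case is the following.

\begin{question}
Does \G{6} hold? Is the complex $U_*(\Z^n)$ exact in degree $4$?
\end{question}

\subsection{Outline}

Section~\ref{sec:setup} introduces the complexes of lines and compares them with $\CB(\Z^n)$. Section~\ref{sec:height} proves Theorem~\ref{thm:reduction}. Section~\ref{sec:flows} studies cubical complexes of flows, which are used in Section~\ref{sec:resolution} to prove Theorem~\ref{thm:resolution}. Section~\ref{sec:generation} proves Theorems~\ref{thm:generation} and~\ref{thm:main}.

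\section{Setup, preliminaries}\label{sec:setup}

\subsection{Complexes of lines}

Throughout, $V$ is a free abelian group of rank $n\ge1$ and $V_\Q=V\otimes\Q$. A \emph{line} is a summand of rank one. We often denote a line by one of its generators, and we regard a root system as a set of lines. For a set $X$ of lines, $\gen X$ is its span in $V_\Q$. A finite set $\sigma$ of lines is \emph{spanning} if $\gen\sigma=V_\Q$, and its \emph{corank} is then $|\sigma|-n$. We say that $\sigma$ \emph{lies in} a decomposition $V=A_1\oplus\dots\oplus A_r$ into non-zero summands if each of its lines is contained in some $A_i$. It is \emph{decomposable} if this happens with $r\ge2$.

If a spanning set $\sigma$ lies in two decompositions, then the associated projections commute, because they are diagonal in a rational basis taken from $\sigma$. Hence $\sigma$ lies in a unique finest decomposition, whose summands we call the \emph{blocks} of $\sigma$. Passing to a spanning subset can only refine this decomposition.

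Let $S$ be a set of lines. We write $\Sh(S)$ for the simplicial chain complex of the full simplex on $S$ modulo the non-spanning sets, graded by corank. We write $Q(S)$ for its quotient by the decomposable sets. If $S$ consists of all lines, we write $\Sh(V)$ and $Q(V)$. For a summand $A$, the complex $Q(S\cap A)$ is formed in the lattice $A$. Filtering by the number of blocks gives
\begin{equation}\label{eq:gr}
\operatorname{gr}\Sh(V)\cong\bigoplus_{\{A_1,\dots,A_r\}}Q(A_1)\otimes\dots\otimes Q(A_r),
\end{equation}
where the sum is over the unordered decompositions of $V$.

The map $\sigma\mapsto\gen\sigma$ is a homotopy equivalence from the complex of non-spanning sets to the Tits building. By the Solomon--Tits theorem, $H_0(\Sh(V))$ is therefore the Steinberg module $\St(V)$, and $H_d(\Sh(V))=0$ for $d>0$. This is the sharbly resolution of \cite{LS76,AGM12}.

We use two standard facts without comment. A complex with a filtration indexed by a well-ordered set has no homology in degree $d$ if none of the filtration quotients does. If complexes of free abelian groups have no homology below degrees $d_1,\dots,d_r$, then their tensor product has none below $d_1+\dots+d_r$.

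\begin{lemma}\label{lem:pullback}
Let $f\colon S\to\bar S$ be a surjection of sets and let $\bar X'\subseteq\bar X$ be simplicial complexes with vertices in $\bar S$. Let $X'\subseteq X$ be the complexes of finite subsets of $S$ whose images lie in $\bar X'$ and $\bar X$. Then $C_*(X,X')\to C_*(\bar X,\bar X')$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
A section $s$ of $f$ is a simplicial map of pairs, and $sf$ is contiguous to the identity.
\end{proof}

\subsection{Partial decompositions}

A \emph{partial decomposition} of $V$ is a non-empty set of proper non-zero summands whose sum is direct and is a summand. These form the poset $\PD(V)$ under refinement.

\begin{theorem}[Br\"uck--Piterman--Welker \cite{BPW}]\label{thm:BPW}
The poset $\PD(V)$ has dimension $2n-3$ and is homotopy equivalent to $\CB(V)$.
\end{theorem}

For a set $S$ of lines, let $Y(S)$ be the simplicial complex of finite subsets of $S$ that are non-spanning or decomposable. If $S$ is non-empty, then
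\begin{equation}\label{eq:shift}
H_d(Q(S))\cong\widetilde H_{n+d-2}(Y(S)).
\end{equation}

\begin{proposition}\label{prop:model}
For $n\ge2$, there is a homotopy equivalence $Y(V)\to\PD(V)$. It restricts to a homotopy equivalence $Y(\Phi)\to\PD(\Phi)$ for every root system $\Phi$.
\end{proposition}

\begin{proof}
For a simplex $\sigma$ of $Y(V)$, let $\pi(\sigma)$ be its set of blocks in the lattice $W=V\cap\gen\sigma$. We claim that $\pi(\sigma)\le\{A_1,\dots,A_r\}$ if and only if each line of $\sigma$ is contained in some $A_i$. One direction is clear. For the other, $\bigoplus_i(W\cap A_i)$ is a summand with the same rational span as $W$. It is thus a decomposition of $W$ in which $\sigma$ lies, so $\pi(\sigma)$ refines it.

The claim shows that $\pi$ is order-preserving and that each lower fiber is the face poset of a non-empty full simplex. The same holds for the restriction to $\Phi$. Now apply Quillen's fiber theorem \cite[Proposition 1.6]{Qui78}.
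\end{proof}

Thus \G{n} says that the map
\begin{equation}\label{eq:G}
\bigoplus_\Phi H_{n-1}(Q(\Phi))\longrightarrow H_{n-1}(Q(V))
\end{equation}
is surjective. We use it in this form, which is trivially true for $n=1$.

\subsection{Unimodular sets}

A unimodular set generates $V$, and each of its independent subsets extends to a basis. It is decomposable if and only if it lies in a non-trivial decomposition of $V_\Q$. Root systems are unimodular. We write $U(V)\subseteq\Sh(V)$ and $\Qu(V)\subseteq Q(V)$ for the subcomplexes spanned by the unimodular sets.

An integer matrix of full row rank is \emph{unimodular} if all its maximal minors lie in $\{0,\pm1\}$. This includes the matrix with no rows.

\begin{lemma}\label{lem:gale}
Let $w_1,\dots,w_N$ generate $V$, and let $M$ be a matrix whose rows form a basis of the group of relations among them. Then the matrix $(w_1,\dots,w_N)$ is unimodular if and only if $M$ is.
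\end{lemma}

\begin{proof}
Let $I$ be a set of $n$ indices. The minor of the first matrix on $I$ and the minor of $M$ on the complement of $I$ both compute the order of $V/\sum_{i\in I}\Z w_i$ up to sign, and both vanish if this group is infinite.
\end{proof}

We need two classical results; see \cite[Chapter 10]{Oxl11}. Tutte \cite{Tut59} proved that the matroid of a unimodular set is graphic unless it has a minor $M^*(K_5)$ or $M^*(K_{3,3})$. Camion proved that a unimodular set is determined by its matroid up to isomorphism of lattices. The first excluded minor has rank $6$, and the second has rank $4$ and corank $5$. This gives the following.

\begin{theorem}[Tutte, Camion]\label{thm:graphic}
Let $\sigma$ be a unimodular set. If $n\le3$, or if $n\le5$ and $\sigma$ has corank at most $4$, then $\sigma$ is contained in a root system.
\end{theorem}

\section{The height filtration}\label{sec:height}

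In this section we prove Theorem~\ref{thm:reduction}. The induction requires a statement about more general sets of lines.

\begin{definition}
A set $S$ of lines in $V$ is a \emph{strip} if there are a linear form $h\colon V\to\Z$ and an integer $m\ge1$ such that
\begin{equation}\label{eq:strip}
\{w:|h(w)|<m\}\subseteq S\subseteq\{w:|h(w)|\le m\}.
\end{equation}
\end{definition}

We allow $h=0$, so the set of all lines is a strip. The intersection of a strip with a summand is a strip in that summand.

\begin{theorem}\label{thm:strips}
Suppose that \G{a} holds for all $a\le K$. If $S$ is a strip in a lattice of rank $n$, then $H_d(Q(S))=0$ for $d<\min(n-1,K)$.
\end{theorem}

\subsection{The filtration quotients}\label{sec:quotients}

Let $n\ge2$ and let $S$ be a strip. Take the form $h$ from the definition if it is non-zero, and any non-zero form otherwise. Choose a well-ordering of $S$ in which $|h|$ is weakly increasing, and filter $\Sh(S)$ and $Q(S)$ by the largest line in a set.

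If $h(v)=0$, then the quotient at $v$ is zero, because no spanning set lies in $\ker h$. So fix $v\in S$ with $h(v)=m>0$, and let $S_v$ be the set of its predecessors. Then $S_v$ satisfies \eqref{eq:strip} for this $h$ and $m$. The quotient $Q^v$ of the filtration of $Q(S)$ is spanned by the indecomposable spanning sets $\{v\}\cup\sigma$ with $\sigma\subseteq S_v$. Its differential deletes lines of $\sigma$.

Put $\bar V=V/v$. Every line $w\ne v$ maps into a unique line $\bar w$ of $\bar V$, and we write $\bar\sigma$ for the set of images of $\sigma$. By division with remainder, every line of $\bar V$ is the image of a line in $S_v$.

Let $\bar A\ne0$ be a summand of $\bar V$. Let $L(\bar A)$ be the complex spanned by the sets $\sigma\subseteq S_v$ for which $\bar\sigma$ is an indecomposable spanning set in $\bar A$, graded by $|\sigma|-\rk\bar A$. By Lemma~\ref{lem:pullback}, the projection $L(\bar A)\to Q(\bar A)$ is a quasi-isomorphism. A \emph{section} over $\bar A$ is a subgroup $A\subseteq V$ that maps isomorphically onto $\bar A$; it is a summand of $V$. The sets contained in a section span a subcomplex of $L(\bar A)$, and each such set determines its section. We define $N(\bar A)$ by the exact sequence
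\begin{equation}\label{eq:N}
0\to\bigoplus_{A\text{ section over }\bar A}Q(S_v\cap A)\to L(\bar A)\to N(\bar A)\to0 .
\end{equation}

\begin{lemma}\label{lem:product}
Filtering $Q^v$ by the number of blocks of $\bar\sigma$ gives
\[
\operatorname{gr}Q^v\cong\bigoplus_{\{\bar A_1,\dots,\bar A_r\}}N(\bar A_1)\otimes\dots\otimes N(\bar A_r),
\]
where the sum is over the unordered decompositions of $\bar V$.
\end{lemma}

\begin{proof}
Let $\bar\sigma$ be spanning with blocks $\bar A_1,\dots,\bar A_r$, and let $\sigma_i$ be the part of $\sigma$ over $\bar A_i$. The corank of $\{v\}\cup\sigma$ is $\sum_i(|\sigma_i|-\rk\bar A_i)$. It therefore suffices to show that $\{v\}\cup\sigma$ is decomposable if and only if some $\sigma_i$ is contained in a section over $\bar A_i$.

If $\sigma_i$ is contained in a section $A$, then $V$ is the direct sum of $A$ and the preimage of $\bigoplus_{j\ne i}\bar A_j$. The set $\{v\}\cup\sigma$ lies in this decomposition. Conversely, suppose that it lies in $V=A\oplus A'$ with $A\ne0$ and $v\in A'$. Then $A$ is a section over its image, and this image is a sum of blocks of $\bar\sigma$. If $\bar A_i$ is one of these blocks, then $\sigma_i$ is contained in the part of $A$ over $\bar A_i$.
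\end{proof}

\subsection{Lifting root systems}

\begin{lemma}\label{lem:lift}
Let $\bar\Phi$ be a root system in $\bar A$. There is a section $A$ over $\bar A$ such that the preimage of $\bar\Phi$ in $A$ is contained in $S_v$.
\end{lemma}

\begin{proof}
Write $\bar\Phi=\{\bar u_i-\bar u_j\}$ with $\bar u_0=0$. Choose lifts $u_i\in V$ with $0\le h(u_i)<m$, so that $u_0=0$. They span a section, and $|h(u_i-u_j)|<m$ for all $i,j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strips}]
We use induction on $n$. There is nothing to prove for $n=1$. Let $n\ge2$ and fix $v$ as above. We claim that
\begin{equation}\label{eq:Nvanish}
H_d(N(\bar A))=0\qquad\text{for }d<\min(a,K),\text{ where }a=\rk\bar A .
\end{equation}
From \eqref{eq:N} we get an exact sequence
\[
\bigoplus_AH_d(Q(S_v\cap A))\to H_d(Q(\bar A))\to H_d(N(\bar A))\to\bigoplus_AH_{d-1}(Q(S_v\cap A)).
\]
We have $a<n$, and each $S_v\cap A$ is a strip. So the last term vanishes by induction. The second term also vanishes by induction, unless $d=a-1$. In that case $a\le K$, so the second term is generated by classes that come from root systems. By Lemma~\ref{lem:lift}, all of these lie in the image of the first map. This proves \eqref{eq:Nvanish}.

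If $a_1+\dots+a_r=n-1$, then $\sum_i\min(a_i,K)\ge\min(n-1,K)$. By Lemma~\ref{lem:product}, the complex $Q^v$ therefore has no homology below degree $\min(n-1,K)$. As this holds for every $v$, it holds for $Q(S)$.
\end{proof}

The same proof works with coefficients in a field, if the hypothesis is read with those coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Rognes' conjecture is known for $n\le3$, so let $n\ge4$. Then $Y(\Z^n)$ contains every set of at most three lines, so it is simply connected. By Theorem~\ref{thm:strips} and \eqref{eq:shift}, its reduced homology vanishes in degrees at most $\min(2n-4,\,n+K-3)$. The result follows from the Hurewicz theorem, Proposition~\ref{prop:model} and Theorem~\ref{thm:BPW}.
\end{proof}

\section{Cubical complexes of flows}\label{sec:flows}

Let $M$ be a unimodular $c\times N$ matrix with columns $a_1,\dots,a_N$. Let $B\subseteq\mathbb R^N$ be a product of compact intervals with integer endpoints that contains $0$, subdivided into unit cubes. Call $y\in B\cap\Z^N$ \emph{admissible} if the matrix $(M\mid My)$ is unimodular. Let $\cF=\cF(M,B)$ be the union of the cubes all of whose vertices are admissible. It contains $0$. In the next section, $\cF$ will be the complex of unimodular lifts of a configuration, and $My$ will be the carry.

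A zero column of $M$ only multiplies $\cF$ by an interval. In the proofs below we therefore assume that there are none.

\begin{proposition}\label{prop:flows}
The complex $\cF$ is contractible if $c=0$, simply connected if $c\le2$, and connected if $c\le3$.
\end{proposition}

\begin{proof}
If $c=0$, then $\cF=B$. Let $1\le c\le3$. We apply discrete Morse theory \cite{BB97} to the function $\sum_i|y_i|$. For an admissible $y\ne0$ and an index $i$ with $y_i\ne0$, let $\epsilon_i$ be $\sgn(y_i)$ times the $i$th unit vector. The descending link of $y$ is the simplicial complex of sets $J$ of such indices for which $y-\sum_{i\in J'}\epsilon_i$ is admissible for all $J'\subseteq J$. If all descending links are non-empty, then $\cF$ is connected. If they are also connected, then $\cF$ is simply connected.

By Theorem~\ref{thm:graphic}, we may identify $\Z^c$ with the lattice spanned by the roots $u_q-u_p$, $0\le p,q\le c$, in such a way that all $a_i$ are roots and $My$ is a root or zero. Then every vertex $y'$ for which $My'$ is a root or zero is admissible. If $M\epsilon_i=u_q-u_p$, draw $i$ as an arrow from $p$ to $q$ with multiplicity $|y_i|$. This is a flow with divergence $My$. There are two cases.
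\begin{enumerate}
\item Suppose that $My=0$. Then every arrow is a vertex of the descending link. Two arrows are adjacent if one ends where the other starts.
\item Suppose that $My=u_q-u_p$. Then some arrow leaves $p$ and some arrow enters $q$. Every arrow of either kind is a vertex of the descending link. An arrow leaving $p$ is adjacent to every other arrow entering $q$. So the arrows of these two kinds span a connected subcomplex.
\end{enumerate}
In both cases the descending link is non-empty, so $\cF$ is connected.

Now let $c\le2$, and assume first that the columns of $M$ span $\binom{c+1}2$ different lines. This is automatic for $c=1$. Then $y'$ is admissible only if $My'$ is a root or zero. In case (2), the descending link therefore has no other vertices, and it is connected. In case (1), the arrows form a balanced directed graph without loops on at most three points. Any two arrows share a point, so there is an Euler circuit, and the link is again connected. Hence $\cF$ is simply connected.

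In the remaining case, $c=2$ and the columns span only two lines. Then $\cF$ is the product of two complexes with $c=1$, so it is simply connected too.
\end{proof}

For $c=1$, the entries of $M$ lie in $\{0,\pm1\}$, and $y$ is admissible if and only if $|My|\le1$.

\begin{proposition}\label{prop:octahedra}
Let $c=1$. Then $H_2(\cF)$ is generated by the images of the groups $H_2(C\cap\cF)$, where $C$ ranges over the four-dimensional cubes of $B$ with $M(C)=[-2,2]$.
\end{proposition}

\begin{proof}
After changing signs of coordinates, we have $My=\sum_iy_i$. For $1\le l\le\infty$, let $B_l$ be the union of the cubes on which $-1\le My\le l$. Then $B_1=\cF$.

We obtain $B$ from $B_\infty$ by adding the vertices with $My\le-2$ in decreasing order of $My$. The ascending link of such a vertex is the full simplex on the coordinates that can be increased. It is non-empty because $0\in B$. So $B_\infty$ is contractible.

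For $l\ge2$, we obtain $B_l$ from $B_{l-1}$ by adding the vertices with $My=l$. The descending link of such a vertex is the $l$-skeleton of the non-empty simplex on the coordinates that can be decreased. Hence $H_*(B_l,B_{l-1})$ is concentrated in degree $l+1$. It follows that
\[
H_3(B_2,B_1)\to H_3(B_\infty,B_1)\cong H_2(\cF)
\]
is surjective. The source is generated by the boundaries of tetrahedra in the descending links of vertices with $My=2$. Such a tetrahedron corresponds to a four-dimensional cube $C$ with $M(C)=[-2,2]$, and its class comes from $H_3(C\cap B_2,C\cap B_1)$.
\end{proof}

\section{The unimodular resolution}\label{sec:resolution}

In this section we prove Theorem~\ref{thm:resolution}. We use the filtration of Section~\ref{sec:quotients}, with $S$ the set of all lines. Fix $v$ with $h(v)=m>0$, and let $U^v\subseteq\Sh^v$ be the corresponding filtration quotients of $U(V)\subseteq\Sh(V)$.

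\subsection{Complexes of lifts}

If $\{v\}\cup\sigma$ is unimodular, then so is $\bar\sigma$. Conversely, let $\bar\sigma=\{\bar w_1,\dots,\bar w_N\}$ be a unimodular set of corank $c$ in $\bar V$. Choose generators of its lines and lift them to vectors $w_i\in V$. Put $x_i=-h(w_i)/m$, so that $h(w_i+tv)=m(t-x_i)$. The integers $t$ with $w_i+tv\in S_v$ include those with $|t-x_i|<1$, and they all satisfy $|t-x_i|\le1$. Let $B$ be the product over $i$ of the intervals that they span. Then
\begin{equation}\label{eq:box}
x\in B,\qquad\text{and}\qquad|y_i-x_i|\le1\text{ for all }y\in B\text{ and all }i.
\end{equation}

Suppose that $\sigma\subseteq S_v$ has image $\bar\sigma$ and that $\{v\}\cup\sigma$ is unimodular. Then the part of $\sigma$ over $\bar w_i$ is either one line $w_i+tv$ or two such lines with consecutive values of $t$. So $\sigma$ is a cube of $B$, of dimension $|\sigma|-N$. Let $\cF(\bar\sigma)$ be the subcomplex of $B$ formed by these cubes.

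\begin{lemma}\label{lem:lifts}
Let $M$ be a relation matrix for $\bar w_1,\dots,\bar w_N$. The lifts $w_i$ can be chosen so that $0\in B$ and $Mx=0$. With this choice, $\cF(\bar\sigma)=\cF(M,B)$.
\end{lemma}

\begin{proof}
The matrix $M$ is unimodular by Lemma~\ref{lem:gale}. If $r$ is one of its rows and $y\in\Z^N$, then $\sum_ir_i(w_i+y_iv)$ is an integer multiple of $v$. Applying $h$ shows that
\begin{equation}\label{eq:carry}
\sum_ir_i(w_i+y_iv)=\bigl(r\cdot(y-x)\bigr)\,v .
\end{equation}
In particular, $Mx$ is integral. The polytope $\{y\in B:My=Mx\}$ is non-empty by \eqref{eq:box}. Its vertices are integral by Cramer's rule, because $M$ is unimodular. Take a vertex $y^0$ and replace $w_i$ by $w_i+y_i^0v$. Then $0\in B$ and $Mx=0$.

By \eqref{eq:carry}, the vectors $w_i+y_iv$ and $v$, which generate $V$, now have relation matrix $(M\mid-My)$. So they are unimodular if and only if $y$ is admissible. Finally, let $\sigma$ be any cube of $B$. A rational basis in $\{v\}\cup\sigma$ contains at most one pair $w,w+v$. Replacing that pair by $w,v$ does not change the lattice generated by the basis. Hence $\{v\}\cup\sigma$ is unimodular if and only if all vertices of the cube are admissible.
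\end{proof}

Filtering $U^v$ by $|\bar\sigma|$ gives a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{c,j}=\bigoplus_{\bar\sigma}H_j(\cF(\bar\sigma))\ \Longrightarrow\ H_{c+j}(U^v),
\end{equation}
where the sum is over the unimodular sets of corank $c$ in $\bar V$. The differential $d^1$ is the alternating sum of the maps $\cF(\bar\sigma)\to\cF(\bar\sigma\setminus\{\bar w_i\})$ that forget one coordinate, taken over the spanning faces.

\subsection{Adding a chord}

The groups $E^1_{1,2}$ do not vanish in general. We remove their generators by adding one line.

\begin{lemma}\label{lem:chord}
We have $E^2_{1,2}=0$.
\end{lemma}

\begin{proof}
Let $\bar\sigma$ have corank $1$, and choose the lifts as in Lemma~\ref{lem:lifts}. After changing signs, the relation is $\sum_{i\in P}\bar w_i=0$ for some set $P$ of indices. By Proposition~\ref{prop:octahedra}, it suffices to show that the image of $H_2(C\cap\cF(\bar\sigma))$ consists of boundaries, where $C$ is a four-dimensional cube with $M(C)=[-2,2]$. We may assume that the coordinates that vary on $C$ are $1,2,3,4\in P$.

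Let $z$ be the center of $C$ and put $t_i=z_i-x_i$. Then $\sum_{i\in P}t_i=0$. By \eqref{eq:box}, we have $|t_i|\le1$ for all $i$ and $|t_i|\le\frac12$ for $i\le4$. We claim that there is a set $J\subseteq P$ containing exactly two of the indices $1,2,3,4$ such that
\[
\Bigl|\sum_{i\in J}t_i\Bigr|<1 .
\]
If no two-element subset of $\{1,2,3,4\}$ works, then $t_1=t_2=t_3=t_4=\pm\frac12$. In that case some $j\in P$ has $t_j$ of the opposite sign, and $J=\{1,2,j\}$ works.

Put $e=\sum_{i\in J}(w_i+z_iv)$. This vector lies in $V$, because exactly two of the $z_i$ in the sum are half-integers and the others are integers. Moreover $|h(e)|<m$. Both $J$ and $P\setminus J$ have at least two elements, so $\bar e$ spans a line that is not in $\bar\sigma$. The relations of $\bar\sigma'=\bar\sigma\cup\{\bar e\}$ have the basis
\[
\sum_{i\in J}\bar w_i-\bar e=0,\qquad\sum_{i\in P\setminus J}\bar w_i+\bar e=0 .
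\]
The non-zero columns of this matrix are $(1,0)$, $(0,1)$ and $(-1,1)$. Hence $\bar e$ is primitive, $\bar\sigma'$ is unimodular and $e\in S_v$.

Let $y$ be a vertex of $C$. Lift $\bar w_i$ to $w_i+y_iv$ and $\bar e$ to $e$. The two relations then have the carries
\[
b_1=\sum_{i\in J}(y_i-z_i),\qquad b_2=\sum_{i\in P\setminus J}(y_i-z_i),
\]
and $b_1+b_2=My$. This lift is unimodular if and only if $|b_1|$, $|b_2|$ and $|b_1+b_2|$ are all at most $1$. Each of $b_1,b_2$ is a sum of two terms $\pm\frac12$, so the first two conditions hold on all of $C$. Adding $e$ therefore defines a map $C\cap\cF(\bar\sigma)\to\cF(\bar\sigma')$.

Consider its composites with the face maps. Deleting $\bar e$ gives back the inclusion into $\cF(\bar\sigma)$. Deleting $\bar w_i$ with $i\notin P$ gives a non-spanning set. Deleting $\bar w_i$ with $i\in P$ leaves just one of the two relations, whose carry has absolute value at most $1$ on all of $C$. That composite extends over $C$, so it is zero on $H_2$. Hence $d^1$ sends the lift of a class in $H_2(C\cap\cF(\bar\sigma))$ to its image in $H_2(\cF(\bar\sigma))$, up to sign.
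\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Since $\Sh(V)$ resolves $\St(V)$, the theorem is equivalent to the statement
\begin{equation}\label{eq:relative}
H_d\bigl(\Sh(V)/U(V)\bigr)=0\qquad\text{for }d\le4 .
\end{equation}
We prove it by induction on $n$. For $n=1$ the two complexes agree. Let $n\ge2$, fix $v$ as above, and consider the commutative square
\[
\begin{array}{ccc}
U^v&\longrightarrow&\Sh^v\\
\downarrow&&\downarrow\\
U(\bar V)&\longrightarrow&\Sh(\bar V).
\end{array}
\]
The right map is a quasi-isomorphism by Lemma~\ref{lem:pullback}. The bottom map is an isomorphism on homology in degrees at most $3$, by induction.

For the left map we use \eqref{eq:ss}. By Proposition~\ref{prop:flows} and Lemma~\ref{lem:chord}, we have $E^2_{c,j}=0$ whenever $j>0$ and $c+j\le3$. Every $\cF(\bar\sigma)$ is non-empty, and it is connected if $c\le3$. So $E^1_{c,0}\to U_c(\bar V)$ is surjective for all $c$ and bijective for $c\le3$. Hence the left map is an isomorphism on homology in degrees at most $3$.

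The same now holds for the top map. As $H_4(\Sh^v)=0$, the quotient $\Sh^v/U^v$ has no homology in degrees at most $4$. This holds for every $v$, which proves \eqref{eq:relative}.
\end{proof}

\begin{proposition}\label{prop:onto}
The map $H_d(\Qu(V))\to H_d(Q(V))$ is surjective for $d\le4$.
\end{proposition}

\begin{proof}
We show by induction on $n$ that $Q(V)/\Qu(V)$ has no homology in degrees at most $4$. A spanning set is unimodular if and only if its part in each block is. By \eqref{eq:gr}, the kernel of $\Sh(V)/U(V)\to Q(V)/\Qu(V)$ thus has a finite filtration whose quotients are sums of complexes
\[
\bigl(Q(A_1)\otimes\dots\otimes Q(A_r)\bigr)\big/\bigl(\Qu(A_1)\otimes\dots\otimes\Qu(A_r)\bigr),\qquad r\ge2 .
\]
Each of these is an iterated extension of tensor products with a factor $Q(A_i)/\Qu(A_i)$. By induction, the kernel has no homology in degrees at most $4$. The claim now follows from \eqref{eq:relative}.
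\end{proof}

\section{Generators in ranks at most five}\label{sec:generation}

Let $n\ge2$. In this section, a \emph{cell} is an indecomposable unimodular set. The cells form a basis of $\Qu(V)$. We view a subset of a root system $\{u_i-u_j\}$ as a graph on the vertices $0,\dots,n$. Such a subset is a cell if and only if the graph is $2$-connected.

\subsection{Splitting lines}

\begin{definition}
A line $e$ \emph{splits} a cell $\sigma$ if there are subspaces $W_1,W_2\subseteq V_\Q$ of dimension at least $2$ such that $W_1+W_2=V_\Q$, $W_1\cap W_2=\gen e$, and every line of $\sigma$ is contained in $W_1$ or $W_2$. The line $e$ need not belong to $\sigma$.
\end{definition}

In this situation, let $X_i$ be the set of lines of $\sigma\setminus\{e\}$ in $W_i$. Then $\gen{X_i}=W_i$. Indeed, $X_1$ spans $W_1$ modulo $e$. If $e$ were not in $\gen{X_1}$, then $\sigma$ would lie in the decomposition $V_\Q=\gen{X_1}\oplus W_2$.

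\begin{lemma}\label{lem:split}
Suppose that $e$ splits the cell $\sigma$.
\begin{enumerate}
\item Both $\sigma\setminus\{e\}$ and $\sigma\cup\{e\}$ are cells.
\item A line $w\in\sigma\setminus\{e\}$ splits $\sigma\setminus\{e\}$ if and only if it splits $\sigma\cup\{e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\sigma\setminus\{e\}$ spans. Suppose that it lies in a decomposition $V_\Q=Z_1\oplus Z_2$. Then each $W_i$ is the sum of its intersections with $Z_1$ and $Z_2$, and so is $W_1\cap W_2=\gen e$. Hence $\sigma$ lies in this decomposition too, which must therefore be trivial.

It remains to see that $\sigma\cup\{e\}$ is unimodular. Let $I_1\subseteq X_1$ be such that $I_1\cup\{e\}$ is a basis of $W_1$, and let $I\subseteq X_2$ be a basis of $W_2$. Then $I_1\cup I$ is a rational basis in $\sigma$, so it is a basis of $V$. As $e$ is a primitive vector in the span of $I$, the set $I_1\cup\{e\}$ generates $V\cap W_1$. The same argument applies to $W_2$. So every rational basis in $\sigma\cup\{e\}$ that contains $e$ generates $(V\cap W_1)+(V\cap W_2)$. This group contains $\sigma$, so it equals $V$.

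(2) One direction is clear. Suppose that $w$ splits $\sigma\setminus\{e\}$ with subspaces $Z_1,Z_2$, and say that $w$ lies in $W_1$. The images of $W_1$ and $W_2$ in $V_\Q/\gen w=Z_1/\gen w\oplus Z_2/\gen w$ are spanned by vectors that each lie in one of the two summands. So their intersection is the sum of its parts in these summands. This intersection is the image of $e$. Hence $e$ lies in $Z_1$ or $Z_2$.
\end{proof}

Call a cell \emph{reduced} if none of its own lines splits it. For a cell $\sigma$, let $\sigma^\circ$ be the set of lines in $\sigma$ that do not split $\sigma$. By Lemma~\ref{lem:split}, this is a reduced cell. If $\sigma'\subseteq\sigma$ are cells, then $(\sigma')^\circ\subseteq\sigma^\circ$. So the cells with $|\sigma^\circ|\le s$ span a subcomplex $F_s\subseteq\Qu(V)$.

For a reduced cell $\tau$, let $\mathcal K_\tau$ be the simplicial complex of finite sets $E$ of lines outside $\tau$ such that $\tau\cup E$ is a cell that is split by every $e\in E$. The cells $\sigma$ with $\sigma^\circ=\tau$ are exactly these sets $\tau\cup E$. Therefore $F_s/F_{s-1}$ is the direct sum of the augmented chain complexes of the $\mathcal K_\tau$ with $|\tau|=s$. The set $E$ sits in degree $|\tau|-n+|E|$.

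For a root system $\Phi$, we have $Q(\Phi)\subseteq\Qu(V)$, and we put $F_s(\Phi)=F_s\cap Q(\Phi)$. The quotients of this filtration are described in the same way, using the reduced cells $\tau\subseteq\Phi$ and the full subcomplexes $\mathcal K_\tau(\Phi)\subseteq\mathcal K_\tau$ on the vertices in $\Phi$.

\begin{lemma}\label{lem:cone}
Let $\tau$ be a reduced cell of corank at least $2$ that is split by some line. Then $\mathcal K_\tau$ is a cone. If $\tau$ is contained in a root system $\Phi$, then $\mathcal K_\tau(\Phi)$ is a cone.
\end{lemma}

\begin{proof}
For $X\subseteq\tau$, put
\[
\lambda(X)=\dim\bigl(\gen X\cap\gen{\tau\setminus X}\bigr)=\dim\gen X+\dim\gen{\tau\setminus X}-n .
\]
This function is submodular, and it is positive on proper non-empty subsets. A splitting line partitions $\tau$ into two sets with $\lambda=1$. One of them is linearly dependent, because $|\tau|\ge n+2$. Inside it, choose a minimal dependent set $X_0$ with $\lambda(X_0)=1$, and put $Y_0=\tau\setminus X_0$. Both sets span subspaces of dimension at least $2$. So the line $e_0$ in $\gen{X_0}\cap\gen{Y_0}$ splits $\tau$, and $e_0\notin\tau$.

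Let $e\ne e_0$ split $\tau$, with partition $\tau=X\sqcup Y$. We claim that one of $X,Y$ is contained in one of $X_0,Y_0$. Otherwise all four intersections are non-empty. By submodularity, both $Z=X_0\cap X$ and $Z'=X_0\cap Y$ then have $\lambda=1$. By minimality they are independent. Since $X_0$ is dependent, $\gen Z\cap\gen{Z'}$ is non-zero, so it equals $\gen e$. It follows that
\[
\gen Z\cap\gen{\tau\setminus Z}=\gen e=\gen{Z'}\cap\gen{\tau\setminus Z'} .
\]
Write $e_0=a+a'$ with $a\in\gen Z$ and $a'\in\gen{Z'}$. Then $a=e_0-a'$ lies in $\gen{\tau\setminus Z}$, so $a\in\gen e$. Likewise $a'\in\gen e$. This contradicts $e\ne e_0$ and proves the claim.

Now let $E\in\mathcal K_\tau$ and $e\in E\setminus\{e_0\}$. Apply the claim to the partition of $\tau$ given by a splitting of $\tau\cup E$ at $e$. If, say, $X\subseteq X_0$, then $e$ lies in $\gen{X_0}$ and $e_0$ lies in $\gen{Y_0}\subseteq\gen Y$. The other cases are symmetric. Thus $e_0$ splits $\tau\cup E$, so $\tau\cup E\cup\{e_0\}$ is a cell by Lemma~\ref{lem:split}, and every line of $E\cup\{e_0\}$ splits it. Hence $e_0$ is a cone point of $\mathcal K_\tau$.

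Finally, let $\tau\subseteq\Phi$. It remains to show that $e_0\in\Phi$. Suppose that the subgraphs formed by the edges in $X_0$ and $Y_0$ have $c_1$ and $c_2$ components and share $k$ vertices. Then $\lambda(X_0)=k+1-c_1-c_2$, so $k=c_1+c_2$. As $\tau$ is $2$-connected, every component of either subgraph contains at least two shared vertices. Hence each contains exactly two. A component of $X_0$ that contains a cycle therefore has $\lambda=1$, so it is all of $X_0$. Thus $e_0$ is the root that joins the two shared vertices.
\end{proof}

\subsection{Circuits}

A cell $\tau$ of corank $1$ has the form $\{w_0,\dots,w_n\}$ with $w_0+\dots+w_n=0$. Its splitting lines are the sums $\sum_{i\in J}w_i$ with $2\le|J|\le n-1$, one for each unordered partition $\{J,J^c\}$. A set of them lies in $\mathcal K_\tau$ if and only if the partitions are pairwise non-crossing. So $\mathcal K_\tau$ is the $(n-3)$-dimensional complex of trees with leaves $0,\dots,n$; see \cite{RW96}.

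A root system $\Phi\supseteq\tau$ amounts to a cyclic order of the $w_i$, up to reversal. The complex $\mathcal K_\tau(\Phi)$ is the complex of non-crossing diagonals of an $(n+1)$-gon, which is a sphere of dimension $n-3$. The next lemma is well known.

\begin{lemma}\label{lem:trees}
The spheres $\mathcal K_\tau(\Phi)$ generate $\widetilde H_{n-3}(\mathcal K_\tau)$.
\end{lemma}

\begin{proof}
The facets of $\mathcal K_\tau$ are the trivalent trees. Call such a tree a \emph{comb} if every inner vertex lies on the path from leaf $0$ to leaf $n$. If a tree is not a comb, contract an inner edge that branches off this path. The resulting face lies in exactly two other facets, and in both of them the path is longer. By downward induction on the length of the path, a top-dimensional cycle is determined by its coefficients on the combs.

The sphere for the cyclic order $(0,i_1,\dots,i_{n-1},n)$ contains exactly one comb, namely the one with its leaves in this order. So every top-dimensional cycle is an integer combination of these spheres.
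\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Let $2\le n\le5$. By Proposition~\ref{prop:onto}, every class in $H_{n-1}(Q(V))$ comes from $\Qu(V)$. Cells of degree $n-1$ have $2n-1$ lines, so the class comes from $H_{n-1}(F_{2n-1})$.

Let $\mathcal T$ be the set of cells of corank $d$ with $2\le d\le n-1$ that are not split by any line. By Theorem~\ref{thm:graphic}, each $\tau\in\mathcal T$ is contained in a root system. As a graph, $\tau$ has no vertex of degree $2$, because the root joining the two neighbors would split it. Hence $2(n+d)\ge3(n+1)$. This forces $n=5$ and $d=4$, so every member of $\mathcal T$ has degree $n-1$.

By Lemma~\ref{lem:cone}, all other reduced cells with $n+1<|\tau|\le2n-1$ contribute acyclic summands to the filtration quotients. We get an exact sequence
\[
H_{n-1}(F_{n+1})\longrightarrow H_{n-1}(F_{2n-1})\longrightarrow\Z[\mathcal T].
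\]
Every cell has at least $n+1$ lines, so $H_{n-1}(F_{n+1})$ is the direct sum of the groups $\widetilde H_{n-3}(\mathcal K_\tau)$ over the cells $\tau$ of corank $1$. By Lemma~\ref{lem:trees}, it is generated by classes that come from root systems.

Now let $\tau\in\mathcal T$ and choose a root system $\Phi\supseteq\tau$. Let $\mathcal T(\Phi)$ be the set of members of $\mathcal T$ contained in $\Phi$. The second part of Lemma~\ref{lem:cone} gives an exact sequence
\[
H_{n-1}(F_{2n-1}(\Phi))\longrightarrow\Z[\mathcal T(\Phi)]\longrightarrow H_{n-2}(F_{n+1}(\Phi)).
\]
The last group vanishes, because for cells of corank $1$ the complexes $\mathcal K_{\tau'}(\Phi)$ are spheres of dimension $n-3$. So the basis element $\tau$ of $\Z[\mathcal T]$ is the image of a class that comes from $\Phi$.

It follows that $H_{n-1}(F_{2n-1})$ is generated by classes that come from root systems. Hence the map \eqref{eq:G} is surjective.
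\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:reduction} and~\ref{thm:generation}, the complex $\CB(\Z^n)$ is $\min(2n-4,\,n+2)$-connected. For $n\le6$ this minimum is $2n-4$. By Theorem~\ref{thm:BPW}, the complex is homotopy equivalent to one of dimension $2n-3$, so it is then a wedge of $(2n-3)$-spheres.
\end{proof}

\end{document}
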